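\documentclass[reqno]{amsart}

\usepackage[a4paper,hmarginratio={1:1},vmarginratio={1:1}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title{An elementary proof of the monofractality of imaginary chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu=\exp(i\beta\Gamma)$ be the imaginary chaos of a planar Gaussian free field, and let $Q(x,r)$ be the square with centre $x$ and side $2r$. Aru, Baverez, Jego and Junnila proved that $\mu$ is monofractal: almost surely, the lower local exponent of $r\mapsto|\mu(Q(x,r))|$ equals $2-\beta^2/2$ at every point. Their proof rests on a density estimate obtained by Malliavin calculus. We give a short, self-contained proof which needs no density. We place many small discs inside one square and show, by a Gaussian covariance computation, that each disc has a small chance of keeping the chaos away from zero. The Markov property makes these chances conditionally independent.
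\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Fix a bounded simply connected domain $D\subset\R^2=\C$ and a parameter $\beta\in(0,\sqrt2)$. We write $\Gamma$ for the zero-boundary Gaussian free field (GFF) in $D$, whose covariance is the Green function $G_D(x,y)\sim-\log|x-y|$, and $\Gamma_\eps(x)$ for its average on the circle $\partial B(x,\eps)$. The imaginary chaos $\mu$ assigns to a bounded measurable function $f$ with compact support in $D$ the random variable
\begin{equation}\label{E:def}
\mu(f):=\lim_{\eps\to0}\mu_\eps(f),\qquad\text{where}\qquad \mu_\eps(f):=\eps^{-\beta^2/2}\int f(x)e^{i\beta\Gamma_\eps(x)}\,dx .
\end{equation}
The limit is in $L^2(\P)$; see \cite[Section 3.1]{JSW} and \cite[Section 1]{ABJJ}. We abbreviate $\mu(\mathbf 1_A)$ to $\mu(A)$, and we set
\[
Q(x,r):=x+[-r,r]^2,\qquad \xi:=2-\beta^2/2\in(1,2).
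\]

Monofractality was first established for complex cascades, the hierarchical counterparts of $\mu$; see \cite{BJM,BJ}. In the continuum, complex chaos was studied in \cite{LRV}, and the moments and regularity of imaginary chaos in \cite{JSW}. It was then shown in \cite{AJJ}, by Malliavin calculus, that $\mu(f)$ has a smooth density. From this, Aru, Baverez, Jego and Junnila \cite{ABJJ} deduced the monofractality of $\mu$, the first main theorem of their paper. The purpose of this note is to prove that theorem by elementary means. The further results of \cite{ABJJ}, on the iterated logarithm, fast points, Besov spaces and white noise, are not considered here.

\subsection{Monofractality}

The theorem involves uncountably many squares, so it requires a continuous version of the process. This is provided by \cite[Proposition 1.1]{ABJJ}, which we also reprove.

\begin{proposition}[H\"older regularity]\label{P:holder}
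The process $\mu(Q(x,r))$, indexed by $T:=\{(x,r)\in D\times[0,1]:Q(x,r)\subset D\}$, has a continuous modification. Given a compact set $K\subset D$ and $\alpha\in(0,\xi/2)$, there is an almost surely finite random variable $H$ such that, whenever both squares lie in $K$,
\begin{equation}\label{E:holder}
|\mu(Q(x,r))-\mu(Q(x',r'))|\le H\,(r\vee r')^\alpha\,\|(x,r)-(x',r')\|^\alpha .
\end{equation}
\end{proposition}

We work with this modification and define
\[
M(x,r):=\max_{0\le s\le r}|\mu(Q(x,s))| .
\]
The identity \eqref{E:mono} below is \cite[Theorem 1.2]{ABJJ}. We obtain it from the uniform bounds \eqref{E:uniform}.

\begin{theorem}[Monofractality]\label{T:mono}
Almost surely,
\begin{equation}\label{E:mono}
\liminf_{r\to0}\frac{\log|\mu(Q(x,r))|}{\log r}=2-\frac{\beta^2}2\qquad\text{for every }x\in D.
\end{equation}
Moreover, almost surely, for every compact $K\subset D$ and every $\delta>0$ there is $r_0>0$ such that
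\begin{equation}\label{E:uniform}
r^{\xi+\delta}\le M(x,r)\le r^{\xi-\delta}\qquad\text{for all }x\in K\text{ and }r\in(0,r_0).
\end{equation}
\end{theorem}

\subsection{Small values of the chaos}

The difficulty in Theorem \ref{T:mono} is to exclude points around which the chaos cancels unusually well. The next estimate does this.

\begin{proposition}[Small values]\label{P:small}
Let $K\subset D$ be compact and $p\ge1$. There is $C>0$ such that for all $r\in(0,1]$, all squares $Q(x,r)\subset K$ and all $\lambda>0$,
\[
\P\big(M(x,r)\le\lambda r^\xi\big)\le C\lambda^p .
\]
\end{proposition}

\begin{remark}\label{R:idea}
The corresponding step in \cite[Lemma 3.1]{ABJJ} uses a fixed number of concentric square annuli. Conditionally on the harmonic part of the field, the chaos of each annulus must then be \emph{very unlikely} to be small, and this is why a density is needed. We let the number of annuli grow like a power of $1/\lambda$. Making the annuli this thin changes the relevant scale only by a power of $\lambda$, which we can afford. In return, it suffices to know that the chaos of each annulus is \emph{not too close to certain} to be small. One nonvanishing covariance gives that.
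\end{remark}

The argument thus dispenses with the density theorem of \cite{AJJ}, with its quantitative version \cite[Theorem 3.2]{ABJJ}, and with the passage through the whole-plane GFF. The proof of Proposition \ref{P:holder} is shorter too. In \cite{ABJJ} it uses an Onsager inequality, a decomposition theorem for log-correlated fields, a recursive moment inequality and a tailored continuity criterion. Here it uses Cauchy's determinant and the usual Kolmogorov criterion.

Several ingredients are borrowed. Combining concentric annuli, the Markov property, local flatness of the harmonic part and a union bound over a net is the scheme of \cite[Section 3]{ABJJ}; it recalls the proof in \cite{DEK} that Brownian motion is nowhere differentiable. Large families of small, separated regions already appear in the small ball estimates of \cite[Section 6]{AJJ}, as one step towards the density. Working with $M$ parallels the use of oscillations in \cite{BJ}. Cauchy's determinant is a classical tool for the two-component Coulomb gas \cite{DL,Fro}, and a matching argument serves the same purpose in the appendix of \cite{LRV}. Finally, Lemma \ref{L:PZ} is a symmetrised Paley--Zygmund argument. What is specific to this note is the trade-off of Remark \ref{R:idea} and its implementation in Section \ref{S:small}.

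\subsection{Organisation of the paper}

\begin{itemize}
\item Section \ref{S:prelim} states the textbook facts that we use and proves a moment bound.
\item Section \ref{S:mono} proves Proposition \ref{P:holder}, and deduces Theorem \ref{T:mono} from the two propositions.
\item Section \ref{S:small} proves Proposition \ref{P:small}.
\end{itemize}

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and standard facts}

We write $|A|$ for the area of $A$ and $\|\cdot\|_p$ for the norm of $L^p(\P)$. Constants $C$ may change from line to line. They depend only on $D$, $\beta$, and the compact set and exponents under consideration. Besides the definition \eqref{E:def}, we use three standard facts. See \cite[Chapter 1]{BP} or \cite{She} for the first two, and \cite[Theorem I.2.1]{RY} for the third.

\medskip

\textbf{Green function.} We have $G_D(x,y)=-\log|x-y|+g_D(x,y)$, where $g_D$ is symmetric, smooth on $D\times D$ and harmonic in each variable. Circle averages are centred and jointly Gaussian, and the covariance of two of them is the mean of $G_D$ over the two circles. In particular,
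\begin{equation}\label{E:var}
\Var\Gamma_\eps(x)=-\log\eps+g_D(x,x),\qquad \eps<\dist(x,\partial D).
\end{equation}
For a disc $B=B(z,\rho)$,
\begin{equation}\label{E:disc}
g_B(x,y)=\log\rho+\log\big|1-\rho^{-2}(x-z)\overline{(y-z)}\big| .
\end{equation}
Hence, for $s<\rho$, the mean of $G_B(y,\cdot)$ over $\partial B(z,s)$ is $\log\rho-\log(s\vee|y-z|)$.

\medskip

\textbf{Markov property.} If $B_1,\dots,B_m\subset D$ are disjoint open discs, then
\begin{equation}\label{E:markov}
\Gamma=h+\Gamma^{B_1}+\dots+\Gamma^{B_m}
\end{equation}
with independent summands. Here $\Gamma^{B_j}$ is a zero-boundary GFF in $B_j$, extended by zero. In each $B_j$, the centred Gaussian field $h$ is a harmonic function with covariance $g_D-g_{B_j}$.

\medskip

\textbf{Kolmogorov's criterion.} Let $\gamma\in(0,1)$ and let $Z$ be a complex process indexed by a box in $\R^3$. If $\|Z(u)-Z(v)\|_p\le C_p\|u-v\|^\gamma$ for every $p\ge1$, then $Z$ has a modification which is $\alpha$-H\"older for all $\alpha<\gamma$.

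\subsection{Moment bounds for Borel sets}

\begin{lemma}\label{L:moments}
Let $K\subset D$ be compact and $p\ge1$. For every Borel set $A\subset K$ and every measurable $f$ with $|f|\le\mathbf 1_A$,
\[
\|\mu(f)\|_p\le C|A|^{\xi/2}.
\]
\end{lemma}

\begin{proof}
We may take $p=2N$ with $N$ an integer. By Fatou's lemma, it suffices to bound $\mu_\eps(f)$ uniformly in $\eps<\dist(K,\partial D)/2$. For $\mathbf x,\mathbf y\in\C^N$, Cauchy's determinant formula gives
\begin{equation}\label{E:cauchy}
\Delta(\mathbf x,\mathbf y):=\frac{\prod_{j<k}|x_j-x_k||y_j-y_k|}{\prod_{j,k}|x_j-y_k|}
=\Big|\det\Big(\frac1{x_j-y_k}\Big)\Big|
\le N!\max_{\sigma\in S_N}\prod_{j}\frac1{|x_j-y_{\sigma(j)}|}.
\end{equation}
Given $\mathbf x,\mathbf y\in K^N$, shift each of the $2N$ points by an independent uniform element of $\partial B(0,\eps)$. Denote the shifted points by $\tilde{\mathbf x},\tilde{\mathbf y}$ and the average over the shifts by $\langle\cdot\rangle$. Now expand the variance of $S:=\sum_j(\Gamma_\eps(x_j)-\Gamma_\eps(y_j))$. Using \eqref{E:var} for the diagonal terms, and the boundedness of $g_D$ on compact sets, we find
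\[
\tfrac12\Var S=-N\log\eps-\langle\log\Delta(\tilde{\mathbf x},\tilde{\mathbf y})\rangle+O(1).
\]
By Jensen's inequality and \eqref{E:cauchy},
\[
0\le\eps^{-N\beta^2}\,\E e^{i\beta S}\le C\big\langle\Delta(\tilde{\mathbf x},\tilde{\mathbf y})^{\beta^2}\big\rangle
\le C\sum_{\sigma\in S_N}\Big\langle\prod_j|\tilde x_j-\tilde y_{\sigma(j)}|^{-\beta^2}\Big\rangle .
\]
Integrate over $\mathbf x,\mathbf y\in A^N$. For fixed $\sigma$ and fixed shifts the integral factorises, so
\[
\E|\mu_\eps(f)|^{2N}\le C\Big(|A|\sup_{y\in\C}\int_A|x-y|^{-\beta^2}dx\Big)^N .
\]
Among sets of a given area, the last integral is largest for a disc centred at $y$. As $\beta^2<2$, it is at most $C|A|^{1-\beta^2/2}$, and the lemma follows.
\end{proof}

\section{Continuity and local exponents: proof of Proposition \ref{P:holder} and Theorem \ref{T:mono}}\label{S:mono}

\begin{proof}[Proof of Proposition \ref{P:holder}]
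Let $\gamma=\xi/2$. We apply Kolmogorov's criterion to
\[
Z(x,r):=r^{-\gamma}\mu(Q(x,r)),\qquad Z(x,0):=0 .
\]
Take two squares $Q=Q(x,r)$ and $Q'=Q(x',r')$ in $K$ with $r\ge r'$, and put $d=\|(x,r)-(x',r')\|$. Their symmetric difference has area at most $Crd$. For $r'>0$, Lemma \ref{L:moments} therefore gives
\begin{align*}
\|Z(x,r)-Z(x',r')\|_p&\le r^{-\gamma}\|\mu(Q)-\mu(Q')\|_p+\big((r')^{-\gamma}-r^{-\gamma}\big)\|\mu(Q')\|_p\\
&\le Cd^\gamma+C\big(r^\gamma-(r')^\gamma\big)\le Cd^\gamma .
\end{align*}
For $r'=0$ the same bound holds, since $\|Z(x,r)\|_p\le Cr^\gamma$. The set $T$ is relatively open in $\C\times[0,1]$. Covering it by countably many boxes, we obtain a modification of $Z$ that vanishes at $r=0$ and is $\alpha$-H\"older on compact subsets of $T$ for all $\alpha<\gamma$.

The required modification of $\mu(Q(x,r))$ is $r^\gamma Z(x,r)$. Indeed, let $H'$ be the $\alpha$-H\"older constant of $Z$ on $\{(x,r)\in T:Q(x,r)\subset K\}$. Then $|Z(x',r')|\le H'r^\alpha$, and since $r\le1$,
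\[
|r^\gamma Z(x,r)-(r')^\gamma Z(x',r')|\le H'r^\gamma d^\alpha+H'(r-r')^\gamma r^\alpha\le2H'r^\alpha d^\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mono}, assuming Proposition \ref{P:small}]
It suffices to prove \eqref{E:uniform} for fixed $K$ and $\delta\in(0,1)$, because countably many choices imply all the others. We apply both propositions in a compact neighbourhood of $K$ in $D$. The upper bound follows from \eqref{E:holder} with $(x',r')=(x,0)$ and $2\alpha>\xi-\delta$.

For the lower bound, let $r=2^{-k}$ with $k$ large. Choose a set $\mathcal N_k\subset K$ of at most $Cr^{-10}$ points such that each $x\in K$ is within distance $r^5$ of some $z\in\mathcal N_k$. By Proposition \ref{P:small} with $p=11/\delta$,
\[
\P\big(\exists z\in\mathcal N_k:\ M(z,r)\le2r^{\xi+\delta}\big)\le Cr^{-10}r^{11}=C2^{-k}.
\]
We combine the Borel--Cantelli lemma with \eqref{E:holder} for $\alpha=1/2<\xi/2$. Almost surely, for all large $k$ and all $x\in K$,
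\[
M(x,r)\ge2r^{\xi+\delta}-Hr^{3}\ge r^{\xi+\delta},
\]
since $\xi+\delta<3$. As $M(x,\cdot)$ is nondecreasing, $M(x,r)\ge(r/2)^{\xi+\delta}\ge r^{\xi+2\delta}$ for all $x\in K$ and all small $r$, dyadic or not. Since $\delta$ is arbitrary, this proves \eqref{E:uniform}.

We now deduce \eqref{E:mono}. The upper bound in \eqref{E:uniform} shows that the lower limit is at least $\xi$. The lower bound provides, for each small $r$, some $s\in(0,r]$ with $|\mu(Q(x,s))|\ge r^{\xi+\delta}\ge s^{\xi+\delta}$. So the lower limit is at most $\xi+\delta$ for every $\delta>0$.
\end{proof}

\section{Small values of the chaos: proof of Proposition \ref{P:small}}\label{S:small}

The following lemma describes the contribution of a single disc. Conditional probabilities given $h$ refer to a regular conditional law.

\begin{lemma}\label{L:disc}
Let $K\subset D$ be compact and $q\ge1$. Let $B_1,\dots,B_m\subset K$ be disjoint open discs and let $h$ be as in \eqref{E:markov}. Let $B=B(z,\rho)$ be one of these discs and set $X:=\rho^{-\xi}\mu(B)$. For each $t\in(0,1)$ there is an $h$-measurable event $E$ with $\P(E^c)\le Ct^q$, on which
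\[
\P\big(|X-a|\le t\,\big|\,h\big)\le1-t^8/6\qquad\text{for all }a\in\C .
\]
The constant $C$ does not depend on $t$, on $m$ or on the discs.
\end{lemma}

We first derive the proposition from it.

\begin{proof}[Proof of Proposition \ref{P:small}, assuming Lemma \ref{L:disc}]
By enlarging $C$, we may assume that $n:=\lfloor\lambda^{-1/20}\rfloor$ is at least $8$. Put $m=n^9$ and $\rho=r/(2m)$. For $j=1,\dots,m$, define
\[
A_j:=Q(x,2j\rho)\setminus Q(x,(2j-2)\rho),\qquad B_j:=B\big(x+(2j-1)\rho,\,\rho\big)\subset A_j .
\]
The annuli $A_j$ are disjoint, so \eqref{E:markov} applies to the discs $B_j$. Write
\[
\rho^{-\xi}\mu(A_j)=X_j-a_j,\qquad X_j:=\rho^{-\xi}\mu(B_j),\qquad a_j:=-\rho^{-\xi}\mu(A_j\setminus B_j).
\]

Up to null events, $X_j$ is a function of $(h,\Gamma^{B_j})$ and $a_j$ is a function of $h$. Indeed, let $F$ be compact and $\eps$ small. Then $\mu_\eps(F)$ is a function of $(h,\Gamma^{B_j})$ if $F\subset B_j$, and a function of $h$ if $F$ avoids all the closed discs. These properties pass to the limit $\mu(F)$. Since circles have zero area, such sets $F$ exhaust $B_j$ and $A_j\setminus B_j$ in measure, and Lemma \ref{L:moments} gives the claim. In particular, given $h$, the $X_j$ are independent and the $a_j$ are constants.

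On the event $\{M(x,r)\le\lambda r^\xi\}$ we have almost surely, for every $j$,
\[
|X_j-a_j|\le2\lambda(2m)^\xi\le8n^{-20}n^{18}\le1/n .
\]
We apply Lemma \ref{L:disc} to each disc with $t=1/n$, and call the resulting events $E_j$. Conditioning on $h$,
\[
\P\big(M(x,r)\le\lambda r^\xi\big)\le\sum_{j=1}^m\P(E_j^c)+\Big(1-\frac1{6n^8}\Big)^{n^9}\le Cn^{9-q}+e^{-n/6}.
\]
For $q=20p+9$ this is at most $Cn^{-20p}\le C\lambda^p$.
\end{proof}

\subsection{Proof of Lemma \ref{L:disc}}

We use the fact that a variable which is correlated with a Gaussian cannot be too concentrated.

\begin{lemma}\label{L:PZ}
Let $t>0$, let $X$ be a complex random variable and let $Y$ be a standard real Gaussian. If $\E|X|^2\le t^{-2}$ and $|\E[XY]|\ge4t$, then $\P(|X-a|>t)\ge t^8/6$ for all $a\in\C$.
\end{lemma}

\begin{proof}
Let $X'$ be a copy of $X$ independent of $(X,Y)$, and let $Z=X-X'$. Then $\E[ZY]=\E[XY]$ and $\P(|Z|>2t)\le2\P(|X-a|>t)$. Split the expectation according to whether $|Z|\le2t$. By H\"older's inequality and $\E Y^4=3$,
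\[
4t\le|\E[ZY]|\le2t+\|Z\|_2\,\|Y\|_4\,\P(|Z|>2t)^{1/4}\le2t+\frac2t\big(6\,\P(|X-a|>t)\big)^{1/4}.
\]
Rearranging gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:disc}]
We may assume that $t$ is smaller than a constant depending on $\beta$, since otherwise $E=\varnothing$ will do. Let $\eta:=t^{1/3}\le1/2$. We will apply Lemma \ref{L:PZ}, conditionally on $h$, with the difference of circle averages
\[
Y:=\Gamma^B_{\eta\rho/e}(z)-\Gamma^B_{\eta\rho}(z).
\]

\textbf{The covariance of $X$ and $Y$.} By the sentence following \eqref{E:disc}, the covariance of $Y$ with $\Gamma^B_\eps(y)$ is the mean $\phi_\eps(y)$ over $\partial B(y,\eps)$ of the function
\[
\phi(y):=\log\frac{(\eta\rho)\vee|y-z|}{(\eta\rho/e)\vee|y-z|}.
\]
This function is continuous and nonnegative. It equals $1$ for $|y-z|\le\eta\rho/e$ and $0$ for $|y-z|\ge\eta\rho$. In particular $\Var Y=1$, so $Y$ is a standard Gaussian, independent of $h$.

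If $y\in B$ and $\eps<\dist(y,\partial B)$, then $\Gamma_\eps(y)=h(y)+\Gamma^B_\eps(y)$ by harmonicity. Any centred Gaussian pair $(Y,U)$ satisfies $\E[Ye^{i\beta U}]=i\beta\,\E[YU]\,e^{-\beta^2\Var(U)/2}$. Together with \eqref{E:var} in the domain $B$, this gives
\[
\E\big[Y\eps^{-\beta^2/2}e^{i\beta\Gamma_\eps(y)}\,\big|\,h\big]=i\beta\,\phi_\eps(y)\,e^{-\beta^2g_B(y,y)/2}\,e^{i\beta h(y)} .
\]
Integrate over $B(z,\rho')$ with $\eta\rho<\rho'<\rho$. Let $\eps\to0$, and then $\rho'\to\rho$ using Lemma \ref{L:moments}. We obtain
\[
\E[XY\,|\,h]=i\beta\int_B w(y)e^{i\beta h(y)}\,dy,\qquad w(y):=\rho^{-\xi}\phi(y)\,e^{-\beta^2g_B(y,y)/2}.
\]
Since $g_B(y,y)\le\log\rho$, we have $w\ge\rho^{-2}\phi$, and so $W:=\int_Bw\ge\pi e^{-2}\eta^2$. Comparing $e^{i\beta h(y)}$ with $e^{i\beta h(z)}$ then yields
\begin{equation}\label{E:cov}
\big|\E[XY\,|\,h]\big|\ge\beta W(1-\beta V),\qquad\text{where}\qquad V:=\frac1W\int_Bw(y)\,|h(y)-h(z)|\,dy .
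\end{equation}

\medskip

\textbf{The event $E$.} Define
\[
E:=\big\{\beta V\le1/2\big\}\cap\big\{\E[|X|^2\,|\,h]\le t^{-2}\big\}.
\]
On $E$, \eqref{E:cov} gives $|\E[XY\,|\,h]|\ge\frac12\beta\pi e^{-2}t^{2/3}\ge4t$, because $t$ is small. Thus Lemma \ref{L:PZ} applies to the conditional law of $(X,Y)$ and gives the stated inequality.

It remains to bound $\P(E^c)$. Recall that $h$ has covariance $g_D-g_B$ in $B$. For $|y-z|\le\eta\rho$, formula \eqref{E:disc} and the smoothness and symmetry of $g_D$ give
\[
\Var\big(h(y)-h(z)\big)=g_D(y,y)+g_D(z,z)-2g_D(y,z)-\log\Big(1-\frac{|y-z|^2}{\rho^2}\Big)\le C\eta^2 .
\]
These increments are centred Gaussians, and $w/W$ is a probability density supported on such points $y$. Minkowski's inequality therefore gives $\|V\|_{3q}\le C\eta$. Moreover, $\|X\|_{2q}\le C$ by Lemma \ref{L:moments}. By Markov's and Jensen's inequalities,
\[
\P(E^c)\le(2\beta)^{3q}\,\E V^{3q}+t^{2q}\,\E|X|^{2q}\le Ct^q .\qedhere
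\]
\end{proof}

\end{document}
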